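\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pal}{\mathscr{P}_b^*}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Equidistribution of square-free palindromes]
{A short proof of the equidistribution of square-free palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tuxanidy recently showed that square-free palindromes have exponent of
distribution $1/16$. We give a short, self-contained proof of this theorem,
with $1/8$ in place of $1/16$. Large square divisors are controlled by
subtracting one palindrome from another and counting digit patterns. The rest
of the proof uses orthogonality, Cauchy-Schwarz and the divisor bound.
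\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

$b\geq 2$ is a fixed integer base, and $m_b=b^3-b$.

A $b$-palindrome is a positive integer whose string of base-$b$ digits is
symmetric.

$\Pi_b(L)$ consists of the $b$-palindromes with exactly $L+1$ digits.

$\Pal(x)$ consists of the $b$-palindromes $n\leq x$ with $(n,m_b)=1$.

$n\sim N$ stands for $N/2<n\leq N$, and $n\equiv a\,(q)$ for congruence
modulo $q$.

In $\sum_{h(r)}$ the variable runs modulo $r$; a star adds the condition
$(h,r)=1$.

$e(\alpha)=e^{2\pi i\alpha}$, $\{\alpha\}=\alpha-\lfloor\alpha\rfloor$ and
$\|\alpha\|=\min_{n\in\mathbb{Z}}|\alpha-n|$.

$\mu$ and $\tau$ are the M\"obius and divisor functions. The divisor bound is
$\tau(n)\ll n^{\epsilon}$.

Implied constants may depend on $b$ and on $\epsilon>0$, but on nothing else.

\section{Introduction}

The classical way to count square-free numbers starts from the identity
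$\mu^2(n)=\sum_{d^2\mid n}\mu(d)$. Small values of $d$ produce the main term,
and one has to show that large values contribute little. For the set of all
integers up to $x$ this is immediate. For a sparse set it can be the main
obstacle, since the integers with a large square divisor may far outnumber the
set itself.

The $b$-palindromes, of which there are $\asymp\sqrt{x}$ up to $x$, are a case
in point. Their distribution in residue classes was studied by
Banks-Hart-Sakata \cite{BHS}, by Col \cite{Col}, and by Tuxanidy-Panario
\cite{TP}, who reached moduli up to $x^{1/5-\epsilon}$ on average. In 2005,
Banks-Shparlinski \cite{BS} asked whether infinitely many palindromes are
square-free. The cube-free analogue was proved by Carrillo Santana \cite{CS}
and Chourasiya-Johnston \cite{CJ}, and the question itself was settled by
Johnston-Kerr \cite{JK}. They combined a hybrid $p$-adic and archimedean van
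der Corput method with an estimate from \cite{TP} that rests on the large sieve
for square moduli of Baier-Zhao \cite{BZ}.

Tuxanidy \cite{Tux} then proved a Bombieri-Vinogradov-type theorem for
square-free palindromes, with moduli up to $x^{1/16-\epsilon}$. That proof uses
Poisson summation, stationary phase, bounds for quadratic Kloosterman sums, a
differencing process for the reversal function, the moment bounds of \cite{TP}
and, again, \cite{BZ}. We prove the theorem without any of these tools, and in
a wider range.

\subsection{Main results}

We begin with the estimate for square divisors. Put
\[
\kappa=\frac{\log(2b-1)}{\log (b^2)}.
\]
Then $\kappa<4/5$, that is, $(2b-1)^5<b^8$. This reads $243<256$ for $b=2$ and
$3125<6561$ for $b=3$, and it follows from $32<b^3$ for $b\geq4$.

\begin{thm}\label{thm:squares}
For every integer $L\geq 0$, every $D\geq 1$ and every $\epsilon>0$,
\begin{equation}\label{eq:squares}
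\sum_{d\sim D}\ \sum_{\substack{\ell\in\Pi_b(L)\\ (\ell,b)=1,\ d^2\mid \ell}}1
\ \ll\ b^{L/2}D^{-(1-\kappa)/2+\epsilon}.
\end{equation}
In particular, the sum is $\ll b^{L/2}D^{-1/10}$ in every base.
\end{thm}

Our main theorem is the following, in which
$\mathfrak{S}(n)=\prod_{p\mid n}(1-p^{-2})^{-1}$.

\begin{thm}\label{thm:main}
There is a constant $\sigma>0$, depending only on $b$, such that for all
$x\geq1$, $\epsilon>0$ and $1\leq Q\leq x^{1/8-\epsilon}$,
\begin{equation}\label{eq:main}
\sum_{\substack{q\leq Q\\ (q,m_b)=1}}\sup_{\substack{(a,q)=1\\ y\leq x}}
\Bigg|\sum_{\substack{n\in\Pal(y)\\ n\equiv a\,(q)}}\mu^2(n)
-\frac{6\mathfrak{S}(m_b)\mathfrak{S}(q)|\Pal(y)|}{\pi^2q}\Bigg|
\ll\sqrt{x}\,e^{-\sigma\sqrt{\log x}}.
\end{equation}
\end{thm}

This contains the main theorem of \cite{Tux} (Theorem 1.2 there), which is
\eqref{eq:main} for $Q\leq x^{1/16-\epsilon}$ with $\sigma$ allowed to depend
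on $\epsilon$. Since $|\Pal(x)|\asymp\sqrt{x}$ by \cite[Lemma 9.1]{TP}, the
case $Q=1$ recovers the asymptotic formula of \cite{JK}. Our proofs need only
the trivial upper bound for the number of palindromes.

The main input in \cite{Tux} (Theorem 1.1 there) is a bound for the sum in
\eqref{eq:squares} with $\ell$ restricted to a residue class modulo $q$. For
$q=1$ it saves essentially $D^{3/16}$. We neither use nor reprove that bound.
Our exponent $(1-\kappa)/2$ is smaller than $3/16$ for $b\leq13$ and larger for
$b\geq14$, but any positive exponent would give Theorem \ref{thm:main}.

\subsection{Structural ingredients}

Two observations account for the simplification.

The first is that differences of palindromes are still sparse. Fix all but the
central $K+1$ digits of a palindrome, where $b^K\asymp D^2J^2$ and $J$ is a
small power of $D$. About $DJ$ palindromes remain. If each $d^2$ with $d\sim D$
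divided at most one of them, we would save a factor $J$. If $d^2$ divides two
of them, then their central parts differ by $md^2$ with a small cofactor
$m\ll J^2$. This difference has a symmetric expansion with digits in $(-b,b)$.
Its $k$ leading and $k$ trailing digits therefore form one of only $(2b-1)^k$
patterns, against $b^{2k}$ for an arbitrary integer. When $b^{2k}\asymp D$, the
pattern and the cofactor nearly determine $d$. Since $2b-1<b^2$, few $d$ can
occur.

The second is that the modulus $q$ need not enter this count. Given classes
$a_q$ modulo $q$, let $w(n)$ be the number of $q\leq Q$ with
$n\equiv a_q\,(q)$. For $Q\leq x^{1/8}$, the mean square of $w$ over the
palindromes is at most $x^{o(1)}$. By Cauchy-Schwarz, any set containing a
proportion $x^{-\delta}$ of the palindromes can then be discarded from all the
progressions at once. Only $d\leq x^{\epsilon/4}$ survive, so no large sieve
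for square moduli is needed.

\subsection{Earlier ideas used}

Fixing the outer digits is in the spirit of the bound of Banks-Shparlinski
\cite{BS} for palindromes with a given divisor. The use of the outer digits of
$md^2$ to confine $d$ to a short interval and a few residue classes comes from
Cilleruelo-Luca-Shparlinski \cite{CLS}, as adapted in
\cite[Proposition 2.2]{JK}. There it is applied to the palindrome itself and
succeeds for $D>x^{1/3+\epsilon}$. Applying it to a difference is what makes it
work for all $D$. The appendix of \cite{Tux} has another elementary
differencing argument, in which $m$ is fixed and $d$ varies; it succeeds for
$D>x^{3/8+\epsilon}$. Collecting progressions into one weight is a standard
device; see for example Green \cite{Green}.

Lemma \ref{lem:L2} and the three-factor splitting in Lemma \ref{lem:L1} follow
Tuxanidy-Panario \cite{TP}. So does the identity \eqref{eq:omega}, which they
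use following Mauduit and Rivat. The pointwise decay in Section
\ref{sec:small} is essentially due to Col \cite{Col}. We replace the moment
bounds of \cite{TP} by a count of digit strings; large Fourier coefficients are
counted through digits in a related way by Maynard \cite{May}.

\section{Paper structure}

Section \ref{sec:prep} records a decomposition of palindromes and a mean-square
estimate. In Section \ref{sec:diff} we count square divisors of differences of
palindromes, and Theorem \ref{thm:squares} is deduced in Section
\ref{sec:proof1}. Section \ref{sec:small} proves the equidistribution estimate
needed for small square divisors. It is a variant of a result of \cite{TP},
included to keep the paper self-contained. Theorem \ref{thm:main} is proved in
Section \ref{sec:proof2}.

\section{Preparatory lemmas}\label{sec:prep}

It is convenient to allow leading zeros. For integers $L\geq0$ and
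$0\leq k\leq L/2$, define, with integer digits $c_j$,
\begin{align*}
\cV(L)&=\Big\{\sum_{0\leq j\leq L}c_jb^j\ :\ 0\leq c_j=c_{L-j}<b\Big\},\\
\cA(L,k)&=\Big\{\sum_{0\leq j<k}c_j(b^j+b^{L-j})\ :\ 0\leq c_j<b\Big\}.
\end{align*}
Thus $\Pi_b(L)\subseteq\cV(L)\subseteq[0,b^{L+1})$,
$|\cV(L)|=b^{\lfloor L/2\rfloor+1}$ and $|\cA(L,k)|=b^k$.

\begin{lem}[Outer and inner digits]\label{lem:split}
The map $(u,v)\mapsto u+b^kv$ is a bijection from $\cA(L,k)\times\cV(L-2k)$ to
$\cV(L)$. The difference set $\cA(L,k)-\cA(L,k)$ has at most $(2b-1)^k$
elements.
\end{lem}

\begin{proof}
Here $u$ carries the first and last $k$ digits, and $v$ carries the others. An
element of the difference set has the form $\sum_{j<k}c_j(b^j+b^{L-j})$ with
$|c_j|<b$.
\end{proof}

\begin{lem}[Square roots]\label{lem:roots}
If $n$ divides a power of $b$ and $c$ is an integer, then $t^2\equiv c\,(n)$
has $O(1)$ invertible solutions $t$ modulo $n$.
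\end{lem}

\begin{proof}
A unit has at most four square roots modulo a prime power. Now apply the
Chinese remainder theorem.
\end{proof}

For a finite non-empty set $\cS$ of integers, put
\[
F_{\cS}(\alpha)=\frac{1}{|\cS|}\Big|\sum_{n\in\cS}e(\alpha n)\Big|\leq1,
\]
and write $F_L=F_{\cV(L)}$. Lemma \ref{lem:split} gives the factorization
\begin{equation}\label{eq:factor}
F_L(\alpha)=F_{\cA(L,k)}(\alpha)\,F_{L-2k}(b^k\alpha).
\end{equation}

\begin{lem}[$L^2$-bound]\label{lem:L2}
Let $H,R,Y\geq1$. Let $\cS_1,\cS_2$ be sets of integers in $[0,Y]$, each with
at least $H$ elements. Then for all real $\beta$ and all $\epsilon>0$,
\[
\sum_{r\leq R}\frac1r\sum_{h(r)}
F_{\cS_1}\Big(\frac hr+\beta\Big)F_{\cS_2}\Big(\frac hr+\beta\Big)
\ll\frac RH+Y^{\epsilon}.
\]
\end{lem}

\begin{proof}
Since $2F_{\cS_1}F_{\cS_2}\leq F_{\cS_1}^2+F_{\cS_2}^2$, we may assume
$\cS_1=\cS_2=\cS$. By orthogonality, the left side is then at most
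\[
\frac{1}{|\cS|^2}\sum_{n,n'\in\cS}\#\{r\leq R\ :\ r\mid n-n'\}.
\]
The pairs with $n=n'$ contribute at most $R/H$. For every other pair, the
summand is at most $\tau(|n-n'|)\ll Y^\epsilon$.
\end{proof}

\begin{lem}[Upper bounds in progressions]\label{lem:upper}
For $x\geq1$ and $\epsilon>0$,
\[
\sum_{r\leq x^{1/4}}\max_{a\in\mathbb{Z}}
\#\{n\in\Pal(x)\ :\ n\equiv a\,(r)\}\ll x^{1/2+\epsilon}.
\]
\end{lem}

\begin{proof}
Let $b^L\leq x$. By orthogonality, a class modulo $r$ contains at most
$|\cV(L)|\,r^{-1}\sum_{h(r)}F_L(h/r)$ elements of $\cV(L)$. Take
$k=\lfloor L/4\rfloor$ in \eqref{eq:factor}. The sets $\cA(L,k)$ and
$b^k\cV(L-2k)$ both have $\gg b^{L/4}$ elements, so by Lemma \ref{lem:L2} the
palindromes in $\Pi_b(L)$ contribute
$\ll b^{L/2}(x^{1/4}b^{-L/4}+x^\epsilon)$. Summing over $L$ gives the lemma.
\end{proof}

\section{Square divisors and differences of palindromes}\label{sec:diff}

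Let $N_K(d)$ be the number of positive multiples of $d^2$ in the difference set
$\cV(K)-\cV(K)$.

\begin{prop}\label{prop:diff}
For every integer $K\geq0$, every $D\geq1$ and every $\epsilon>0$,
\[
\sum_{\substack{d\sim D\\ (d,b)=1}}N_K(d)\ll b^{(1+\epsilon)K}D^{\kappa-2}.
\]
\end{prop}

\begin{proof}
We are counting pairs $(m,d)$ with $m\geq1$, $d\sim D$, $(d,b)=1$ and
$md^2\in\cV(K)-\cV(K)$. Every such pair has $m\leq M:=4b^{K+1}/D^2$, so we may
assume $M\geq1$. Let $k$ be the largest integer with $b^{2k}\leq\min(D,b^K)$.
Then $0\leq k\leq K/2$, and $b^{2k}\asymp D$ because $D\leq D^2\leq4b^{K+1}$.
By Lemma \ref{lem:split},
\begin{equation}\label{eq:pattern}
md^2=u+b^kv,\qquad u\in\cA(K,k)-\cA(K,k),\qquad |v|<b^{K-2k+1},
\end{equation}
where $v$ is an integer. The number of possible $u$ is at most
$(2b-1)^k=b^{2k\kappa}\leq D^\kappa$.

Fix $m$ and $u$, and put $g=(m,b^k)$. If $d,d'\sim D$ both satisfy
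\eqref{eq:pattern}, each with its own $v$, then subtraction gives
\[
d^2\equiv d'^2\ \ (b^k/g),\qquad
mD|d-d'|\leq m|d^2-d'^2|<2b^{K-k+1}.
\]
Hence the possible $d$ lie in $O(1)$ classes modulo $b^k/g$, by Lemma
\ref{lem:roots}, and in an interval of length $O(b^{K-k}/(mD))$. Their number
is
\[
\ll1+\frac{g\,b^{K-2k}}{mD}\ll 1+\frac{gM}{m}\ll\frac{gM}{m}.
\]
Finally,
\[
\sum_{m\leq M}\frac{(m,b^k)}{m}\leq\sum_{g\mid b^k}\ \sum_{m'\leq M/g}\frac1{m'}
\leq\tau(b^k)(1+\log M)\ll b^{\epsilon K}.
\]
The number of pairs is therefore $\ll D^\kappa Mb^{\epsilon K}$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:squares}}\label{sec:proof1}

Let $T$ be the sum in \eqref{eq:squares}. Only $d$ coprime to $b$ contribute
to it.

Suppose first that $b^L<D^{3-\kappa}$. Since $0\in\cV(L)$, the set $\Pi_b(L)$
is contained in $\cV(L)-\cV(L)$. Proposition \ref{prop:diff} with $K=L$ gives
\[
T\ll b^{(1+\epsilon)L}D^{\kappa-2}
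\leq b^{L/2}D^{(3-\kappa)/2+3\epsilon}D^{\kappa-2}
=b^{L/2}D^{-(1-\kappa)/2+3\epsilon}.
\]

Otherwise, choose $0\leq K\leq L$ with $K\equiv L\,(2)$ and
$b^K\asymp D^{3-\kappa}$, and put $k=(L-K)/2$. By Lemma \ref{lem:split},
$\cV(L)$ is the union of $b^k$ sets of the form $u+b^k\cV(K)$. Let $(d,b)=1$,
and suppose that
\[
u+b^kv_0<u+b^kv_1<\dots<u+b^kv_t
\]
are multiples of $d^2$ in one of these sets. Then $v_1-v_0,\dots,v_t-v_0$ are
distinct positive multiples of $d^2$ in $\cV(K)-\cV(K)$. Each set thus contains
at most $1+N_K(d)$ multiples of $d^2$, and Proposition \ref{prop:diff} gives
\[
T\ll b^{(L-K)/2}\big(D+b^{(1+\epsilon)K}D^{\kappa-2}\big)
\ll b^{L/2}D^{-(3-\kappa)/2}D^{1+3\epsilon}
=b^{L/2}D^{-(1-\kappa)/2+3\epsilon}.
\]
Replacing $\epsilon$ by $\epsilon/3$ proves \eqref{eq:squares}. The last
assertion follows from $\kappa<4/5$. \qed

\section{Small square divisors}\label{sec:small}

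A small square divisor $d^2$ will be absorbed into the modulus $r=qd^2$. For
given $x\geq1$, the resulting error is at most
\[
\Delta(r)=\sup_{y\leq x}\max_{a\in\mathbb{Z}}
\Bigg|\sum_{n\in\Pal(y)}\Big(\mathbf{1}_{n\equiv a\,(r)}-\frac1r\Big)\Bigg|.
\]

\begin{prop}\label{prop:small}
There is a constant $\sigma>0$, depending only on $b$, such that for all
$x\geq1$ and $\epsilon>0$,
\[
\sum_{\substack{r\leq x^{1/8-\epsilon}\\ (r,m_b)=1}}\tau(r)\Delta(r)
\ll\sqrt{x}\,e^{-\sigma\sqrt{\log x}}.
\]
\end{prop}

Two lemmas come first. For real $\theta$, let
$t_j=\lfloor b\{b^{j-1}\theta\}\rfloor$ be the $j$-th base-$b$ digit of
$\{\theta\}$. The number of changes among the first $L$ digits is
\[
\nu_L(\theta)=\#\{1\leq j<L\ :\ t_j\neq t_{j+1}\}.
\]

\begin{lem}[Digit changes]\label{lem:changes}
There are constants $c,\gamma>0$, depending only on $b$, such that the
following hold for every integer $L\geq0$.

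\textnormal{(A)} $F_L(\alpha)\ll\exp(-c\,\nu_L(m_b\alpha))$ for all real
$\alpha$.

\textnormal{(B)} If $s>1$ and $(s,hm_b)=1$, then
$\nu_L(h/s)+1\geq L/(1+\log_bs)$.

\textnormal{(C)} The set of $\theta\in[0,1)$ with $\nu_L(\theta)\leq\gamma L$
is a union of at most $b^{1+L/4}$ intervals of length $b^{-L}$.
\end{lem}

\begin{proof}
All three claims are trivial for $L=0$, so let $L\geq1$.

(A) Put $\omega_j=b^j+b^{L-j}$ and
$\phi(\alpha)=b^{-1}|\sum_{0\leq n<b}e(\alpha n)|$. Summing over each digit
separately gives $F_L(\alpha)\leq\prod_{0\leq j<L/2}\phi(\omega_j\alpha)$. We
also have
\begin{equation}\label{eq:omega}
b\,\omega_{j+1}-\omega_j=b^{j-1}m_b\qquad(1\leq j<L).
\end{equation}
Let $\theta=m_b\alpha$. If $t_j\neq t_{j+1}$, then
$1\leq bt_j+t_{j+1}\leq b^2-2$, and so
\[
b^{-2}\leq\|b^{j-1}\theta\|\leq b\|\omega_{j+1}\alpha\|+\|\omega_j\alpha\|.
\]
Thus $\|\omega_i\alpha\|\geq b^{-4}$ for $i=j$ or $i=j+1$. This yields at least
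$\nu_L(\theta)/2$ such indices $i\in[0,L]$. Since $\omega_i=\omega_{L-i}$,
there are at least $\nu_L(\theta)/4-1$ such indices below $L/2$. The claim
follows because $\phi(\xi)$ is bounded away from $1$ when
$\|\xi\|\geq b^{-4}$.

(B) Let $\theta=h/s$, and suppose that $t_{j+1}=\dots=t_{j+n}=t$. Then
$\{b^j\theta\}$ is within $b^{-n}$ of $t/(b-1)$, whence
\[
1/s\leq\|(b-1)b^j\theta\|\leq b^{1-n}.
\]
So a run of equal digits has length at most $1+\log_bs$. The first $L$ digits
form $\nu_L(\theta)+1$ runs.

(C) Define $z\in(0,1)$ and $\gamma>0$ by $1+(b-1)z=z^{-\gamma}=b^{1/8}$. Give a
string of $L$ digits with $\nu$ changes the weight $z^\nu$. The weights add up
to $b(1+(b-1)z)^{L-1}\leq b^{1+L/8}$, and a string with $\nu\leq\gamma L$ has
weight at least $b^{-L/8}$. Hence there are at most $b^{1+L/4}$ such strings.
Each corresponds to an interval of length $b^{-L}$.
\end{proof}

\begin{lem}[$L^1$-bound]\label{lem:L1}
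There is a constant $\sigma_1>0$, depending only on $b$, such that whenever $L$
is even, $2\leq S\leq b^{L/6}$ and $m_b\beta\in\mathbb{Z}$,
\[
\Sigma:=\sum_{\substack{s\sim S\\ (s,m_b)=1}}\frac{\tau(s)}{s}
\sideset{}{^*}\sum_{h(s)}F_L\Big(\frac hs+\beta\Big)\ll e^{-\sigma_1\sqrt L}.
\]
\end{lem}

\begin{proof}
We show that, for some $c_1,\delta>0$ depending only on $b$,
\begin{equation}\label{eq:two}
\Sigma\ll S^2e^{-c_1L/\log S}\qquad\text{and}\qquad\Sigma\ll S^{-\delta}.
\end{equation}
The lemma follows from the first bound if $\log S\leq\sqrt{c_1L/3}$, and from
the second otherwise. The first bound is immediate from Lemma
\ref{lem:changes}(A) and (B), since $m_b(h/s+\beta)\equiv m_bh/s$ modulo $1$.

For the second, let $M=\lfloor\log_bS\rfloor$, so that $b^M\asymp S$ and
$6M\leq L$. By \eqref{eq:factor} we have $F_L(\alpha)\leq F_{6M}(b^k\alpha)$
with $k=L/2-3M$. Multiplication by $b^k$ permutes the reduced fractions $h/s$
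modulo $1$ and preserves the condition on $\beta$. We may therefore assume
$L=6M$. Two applications of \eqref{eq:factor} give
\[
F_{6M}(\alpha)=F_{\cS_1}(\alpha)\,F_{\cS_2}(\alpha)\,F_{2M}(b^{2M}\alpha),
\]
where $\cS_1=\cA(6M,M)$ and $\cS_2=b^M\cA(4M,M)$. Both sets have $b^M$ elements
and lie in $[0,bS^6]$.

Call $h/s$ exceptional if $\nu_{2M}(m_bb^{2M}h/s)\leq2\gamma M$. Multiplication
by $m_bb^{2M}$ permutes the fractions occurring in $\Sigma$ modulo $1$, and any
two of these are at least $S^{-2}$ apart. An interval of length $b^{-2M}$ thus
contains $O(1)$ of them. By Lemma \ref{lem:changes}(C) there are $O(S^{1/2})$
exceptional fractions in all, and they contribute $\ll S^{-1/2+\epsilon}$ to
$\Sigma$.

At every other point $\alpha=h/s+\beta$, Lemma \ref{lem:changes}(A) gives
$F_{2M}(b^{2M}\alpha)\ll e^{-2c\gamma M}$. By Lemma \ref{lem:L2} and the
divisor bound, these points contribute
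\[
\ll S^{\epsilon}e^{-2c\gamma M}\ll S^{\epsilon-2c\gamma/\log b}.
\]
Taking $\epsilon$ small in terms of $b$ completes the proof of \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
We may assume that $x$ is large. Let $L$ be the least even integer with
$b^L\geq x^{3/4}$. Then $|\cV(L)|\asymp x^{3/8}$ and $b^{L/6}\geq x^{1/8}$.

A palindrome with an even number of digits is a multiple of $b+1$, so it does
not belong to $\Pal(y)$. There are $O(x^{3/8})$ palindromes with at most $L+1$
digits. For each $k\geq1$, divide $\Pi_b(L+2k)$ into blocks according to the
$k$ leading digits. Every block has the form $u+b^k\cV(L)$, and distinct blocks
lie in disjoint intervals. Hence, for $y\leq x$, there are
$O(\sqrt{x}/|\cV(L)|)$ blocks contained in $[1,y]$, and at most one further
block meets $[1,y]$.

Let $(r,m_b)=1$, and let $n=u+b^kv$ run over a block. The condition $(n,m_b)=1$
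has period $m_b$ in $v$, and $n\equiv a\,(r)$ is equivalent to
$v\equiv a'\,(r)$ for some $a'$. Therefore
\[
\mathbf{1}_{(n,m_b)=1}\Big(\mathbf{1}_{n\equiv a\,(r)}-\frac1r\Big)
=\sum_{j(m_b)}\xi_j\,e\Big(\frac{jv}{m_b}\Big)\cdot
\frac1r\sum_{0<h<r}e\Big(\frac{h(v-a')}{r}\Big),
\]
with coefficients $|\xi_j|\leq1$ independent of $v$. Summing over $v\in\cV(L)$
and over the blocks contained in $[1,y]$, we obtain
\[
\Delta(r)\ll x^{3/8}+\frac{\sqrt{x}}{r}\sum_{j(m_b)}\ \sum_{0<h<r}
F_L\Big(\frac hr+\frac j{m_b}\Big).
\]

Multiply by $\tau(r)$ and sum over $r$. The first term contributes
$\ll x^{1/2-\epsilon}\log x$. In the second, reduce $h/r$ to lowest terms, with
denominator $s>1$, and write $r=st$. Since $\tau(r)\leq\tau(s)\tau(t)$ and
$\sum_{t\leq x}\tau(t)/t\ll(\log x)^2$, this term contributes
\[
\ll\sqrt{x}\,(\log x)^2\sum_{j(m_b)}\
\sum_{\substack{1<s\leq x^{1/8}\\ (s,m_b)=1}}\frac{\tau(s)}s
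\sideset{}{^*}\sum_{h(s)}F_L\Big(\frac hs+\frac j{m_b}\Big)
\ll\sqrt{x}\,(\log x)^3e^{-\sigma_1\sqrt L},
\]
by Lemma \ref{lem:L1} applied to dyadic ranges of $s$. As $L\gg\log x$, the
proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

We may assume that $x$ is large. Put $Z=x^{\epsilon/4}$ and
$f(n)=\#\{d>Z : d^2\mid n\}$, so that
\[
\mu^2(n)=\sum_{\substack{d\leq Z\\ d^2\mid n}}\mu(d)+O(f(n)).
\]
Let $(q,am_b)=1$ and $y\leq x$. Sum this formula over the $n\in\Pal(y)$ with
$n\equiv a\,(q)$. Such $n$ are coprime to $qm_b$, so only $d$ coprime to $qm_b$
occur. For these $d$, the conditions $n\equiv a\,(q)$ and $d^2\mid n$ define one
class modulo $qd^2$. That class contains $|\Pal(y)|/(qd^2)+O(\Delta(qd^2))$
elements of $\Pal(y)$. By the Euler product,
\[
\sum_{\substack{d\leq Z\\ (d,qm_b)=1}}\frac{\mu(d)}{d^2}
=\frac{6}{\pi^2}\mathfrak{S}(m_b)\mathfrak{S}(q)+O\Big(\frac1Z\Big).
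\]
Hence the left side of \eqref{eq:main} is $\ll E_1+E_2+Z^{-1}\sqrt{x}\log x$,
where
\[
E_1=\sum_{\substack{q\leq Q,\ d\leq Z\\ (qd,m_b)=1}}\Delta(qd^2),\qquad
E_2=\sum_{q\leq Q}\max_{a\in\mathbb{Z}}
\sum_{\substack{n\in\Pal(x)\\ n\equiv a\,(q)}}f(n).
\]

In $E_1$, each modulus $r=qd^2$ is at most $x^{1/8-\epsilon/2}$ and occurs at
most $\tau(r)$ times. Proposition \ref{prop:small} therefore gives
$E_1\ll\sqrt{x}\,e^{-\sigma\sqrt{\log x}}$.

In $E_2$, let $a_q$ attain the maximum and put
$w(n)=\#\{q\leq Q : n\equiv a_q\,(q)\}$. Then
\[
E_2=\sum_{n\in\Pal(x)}f(n)w(n).
\]
Summing Theorem \ref{thm:squares} over $D=2Z,4Z,\dots$ and over the $L$ with
$b^L\leq x$ gives $\sum_{n\in\Pal(x)}f(n)\ll\sqrt{x}\,Z^{-1/10}$. Since
$f(n)\leq\tau(n)$, it follows that
\[
\sum_{n\in\Pal(x)}f(n)^2\leq x^{1/2-\epsilon/40+o(1)}.
\]
Next, two congruences $n\equiv a_q\,(q)$ and $n\equiv a_{q'}\,(q')$ define at
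most one class modulo $r=\operatorname{lcm}(q,q')\leq Q^2\leq x^{1/4}$. Each
$r$ arises from at most $\tau(r)^2$ pairs $(q,q')$. By Lemma \ref{lem:upper},
\[
\sum_{n\in\Pal(x)}w(n)^2\leq\sum_{r\leq x^{1/4}}\tau(r)^2
\max_{a\in\mathbb{Z}}\#\{n\in\Pal(x) : n\equiv a\,(r)\}\leq x^{1/2+o(1)}.
\]
Cauchy-Schwarz now gives $E_2\leq x^{1/2-\epsilon/80+o(1)}$. Together with the
bound for $E_1$, this proves \eqref{eq:main}. \qed

\end{document}
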